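\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tZ}{\widetilde Z}
\newcommand{\tF}{\widetilde F}
\newcommand{\pf}{\noindent{\em Proof}: }
\newcommand{\eop}{\hfill$\blacksquare$\medskip}

\begin{document}

\begin{center}
{\Large\bf A Short Proof of the Rigidity and Vanishing Theorems in $K$-Theory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} We give a short topological proof of the family rigidity and vanishing theorem of Liu, Ma and Zhang for Spin$^c$ manifolds, in integral equivariant $K$-theory. We also show that their extension of this theorem to a weaker hypothesis is false as stated, and we prove two corrected forms of it.

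\bigskip

{\bf 0 Introduction.}
Consider a smooth fibration $\pi:M\to B$ of compact manifolds with fibre $X$ of dimension $2l$, and an action of $S^1$ on $M$ which maps each fibre to itself. An invariant family of elliptic operators along the fibres has an index in $K_{S^1}(B)=K(B)[z^{\pm1}]$, where $z$ is the standard character. The family is {\em rigid} if its index does not involve $z$. Since $K(B)$ may have torsion, the Chern character cannot decide this.

Suppose that $TX$ has an invariant Spin$^c$ structure, with determinant line bundle $K_X$ and Dirac operator $D^X$. Let $V$ be an equivariant real bundle of rank $2l'$ with an invariant spin structure. Let $W$ be an equivariant complex bundle of rank $l''$, and $K_W=\det W$. We assume throughout that, for some integer $N\ge1$,
\[
w_2(W)_{S^1}=w_2(TX)_{S^1},\qquad c_1(W)\equiv0 \pmod N. \tag{0.1}
\]
The first condition provides an equivariant square root $(K_W\otimes K_X^{-1})^{1/2}$, which we fix. Let $G_y$ be the group of $N$-th roots of unity and $y$ its standard character. With real bundles complexified inside $\Lambda$ and $\Sym$, put
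\begin{align*}
Q_1(W)&=\textstyle\bigotimes_{m\ge0}\Lambda_{-q^m}(y^{-1}\overline W)\otimes\bigotimes_{m\ge1}\Lambda_{-q^m}(yW),\\
R_1(V)&=(S^+(V)+S^-(V))\otimes\textstyle\bigotimes_{m\ge1}\Lambda_{q^m}(V),\\
R_2(V)&=(S^+(V)-S^-(V))\otimes\textstyle\bigotimes_{m\ge1}\Lambda_{-q^m}(V),\\
R_3(V)&=\textstyle\bigotimes_{m\ge1}\Lambda_{-q^{m-1/2}}(V),\qquad
R_4(V)=\bigotimes_{m\ge1}\Lambda_{q^{m-1/2}}(V).
\end{align*}
Fix $i\in\{1,2,3,4\}$, and let $I\in K_{G_y}(B)[z^{\pm1}][[q^{1/2}]]$ be the index of
\[
D^X\otimes(K_W\otimes K_X^{-1})^{1/2}\otimes\bigotimes_{m\ge1}\Sym_{q^m}(TX)\otimes Q_1(W)\otimes R_i(V). \tag{0.2}
\]
Cohomology is integral unless stated otherwise. Write $u=c_1(z)\in H^2(BS^1)$ and
\[
\lambda=\tfrac12p_1(V+W-TX)_{S^1}\in H^4_{S^1}(M).
\]

\begin{thm}[Liu--Ma--Zhang]
Suppose that $\lambda=eu^2$ with $e\in\Z$.

i) If $e=0$, then $I$ does not involve $z$.

ii) If $e<0$, then $I=0$.
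\end{thm}

This is [{\bf LiuMaZ2}, Theorem 2.1]. It contains Theorems 0.1 and 0.2 of that paper.

Rigidity theorems of this type were conjectured by Witten and proved for a single manifold by Taubes [{\bf T}], Bott--Taubes [{\bf BT}] and Hirzebruch [{\bf H}]. Liu [{\bf Liu}] found a short proof by modular invariance, together with vanishing theorems, and Liu--Ma [{\bf LiuMa}] extended it to families. That method uses complex coefficients and does not see torsion. The same holds for the proofs through equivariant elliptic cohomology [{\bf R}], [{\bf A}], [{\bf Ve}]. The integral proof in [{\bf LiuMaZ1}], [{\bf LiuMaZ2}], which was adapted in [{\bf YL}], starts from an analytic localization theorem. It then constructs Spin$^c$ structures over the fixed sets $M(n)$ of the subgroups $\Z_n\subset S^1$, and follows orientations, gradings and roots of line bundles through a sequence of shift operators.

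We keep the plan of [{\bf BT}]: the index is quasi-periodic, and its poles are excluded by a transfer to $M(n)$. Following Ando [{\bf A}], we express the transfer through cocharacters, connected centralizers and theta functions. Three things make this plan work integrally and keep it short.

First, topological localization loses no torsion if one inverts only the elements $1-z^v$. The classical Newton polygon argument of non-archimedean function theory (cf.\ [{\bf Ro}]) then replaces Liouville's theorem. Second, we transfer to a flag bundle over $M(n)$. It is fibrewise almost complex, so there are no Spin$^c$ structures to construct, no orientations to compare, and no cases according to the parity of $n$. Third, the one line bundle needed for the transfer comes directly from a Gysin sequence, without extracting roots (Lemma 4.1). We have not seen this last step elsewhere. No result of [{\bf LiuMaZ1}], [{\bf LiuMaZ2}] or [{\bf BT}], and no other rigidity theorem, is used.

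Put $\Z_\infty=S^1$ and $F=M(\infty)$. In [{\bf LiuMaZ2}, Theorem 2.2] the conclusions of Theorem 0.1 are asserted under condition (2.4) of that paper, which says:

\medskip
(H) {\em For $1<n\le\infty$, the image of $\lambda-eu^2$ in $H^4(M(n)\times B\Z_n)$ is pulled back from $M(n)$.}
\medskip

\noindent That assertion is false. It becomes true under the following condition, which lies between (H) and the equation $\lambda=eu^2$:

\medskip
(H$'$) {\em For $1<n\le\infty$, the image of $\lambda-eu^2$ in $H^4_{S^1}(M(n))$ is pulled back from $M(n)/S^1$.}

\begin{thm}
a) Under {\rm(H$'$)}, both conclusions of Theorem 0.1 hold.

b) Let $\kappa$ be the product of the primes which divide both the order of the torsion subgroup of $H^2(F)$ and some weight of the normal bundle of $F$. Under {\rm(H)}, both conclusions hold with coefficients in $K_{G_y}(B)[1/\kappa]$. In particular they hold integrally if $H^2(F)$ is torsion free.

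c) Under {\rm(H)} alone, each of the two conclusions can fail integrally.
\end{thm}

Section 1 collects standard facts and proves the Newton polygon lemma. Section 2 deduces Theorem 0.1 from two propositions, which are proved in Sections 3 and 4. Section 5 proves Theorem 0.2.

\section{\normalsize Localization and formal series}

This section contains the general tools. Section 1.1 lists the results we quote, and Section 1.2 gives a substitute for Liouville's theorem with arbitrary coefficients.

\subsection{\normalsize Standard facts}

Let $\Ind_M:K_{S^1}(TX)\to K(B)[z^{\pm1}]$ be the equivariant family index, which equals the topological index [{\bf AS1}], [{\bf AS2}]. We use the same notation for other fibrations over $B$, such as $F$ and $M(n)$. The group $G_y$ acts trivially on all spaces, so it only extends scalars to $\Z[y]/(y^N-1)$.

Let $S\subset\Z[z^{\pm1}]$ be the multiplicative set generated by the $1-z^v$, $v\ne0$. The highest and lowest coefficients of its elements are $\pm1$. Hence, for {\em every} abelian group $A$, the map $A[z^{\pm1}]\to S^{-1}A[z^{\pm1}]$ is injective.

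\medskip
{\em Localization.} Let $Y$ be the fibre of $F\to B$ and $\mathcal N$ the normal bundle of $F$. In $S^{-1}K(B)[z^{\pm1}]$ one has
\[
\Ind_M(a)=\Ind_F\Big(\frac{a|_{TY}}{\Lambda_{-1}(\mathcal N\otimes\C)}\Big). \tag{1.1}
\]
The proof in [{\bf ASe}] applies unchanged over $B$. For the inclusion $\iota:TY\to TX$ one has $\Ind_M\circ\,\iota_!=\Ind_F$, and $\iota^*\iota_!$ is multiplication by $\Lambda_{-1}(\mathcal N\otimes\C)$. Both this class and the map $\iota^*$ become invertible once $S$ is inverted [{\bf S}, \S4].

For a complex bundle $E$, let $\beta(E)\in K_{S^1}(E)$ be the Thom class defined by $\Lambda E$. It is multiplicative and restricts to $\Lambda_{-1}(E)$ on the zero section. So if $E$ is a summand of $\mathcal N$ and $\beta(E)$ is a factor of $a$, then $E$ contributes $1/\Lambda_{-1}(\overline E)$ to (1.1).

\medskip
{\em Flag bundles.} Let $H$ be a compact connected Lie group with maximal torus $T$, and let $\rho:\widetilde M\to M$ be the quotient by $T$ of an equivariant principal $H$-bundle. A choice of positive roots makes the tangent bundle $\mathcal T$ along $\rho$ complex. The Dolbeault operator of $H/T$ has index $1\in R(H)$. By the multiplicativity of the index [{\bf AS1}], [{\bf AS2}],
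\[
\Ind_M(a)=\Ind_{\widetilde M}\big(\beta(\mathcal T)\,\rho^*a\big). \tag{1.2}
\]

{\em Line bundles.} On a compact $S^1$-manifold, the equivariant first Chern class is a bijection from isomorphism classes of equivariant complex line bundles to $H^2_{S^1}$ ([{\bf HaY}]; see also [{\bf GGK}, Appendix C]).

\medskip
{\em Centralizers.} In a compact connected Lie group with torsion free fundamental group, the centralizer of every element is connected [{\bf Bo}].

\subsection{\normalsize A Newton polygon lemma}

For an abelian group $A$, set
\[
\mathcal P(A)=\bigcup_{k\ge1}A[z^{\pm1}]((q^{1/k}))\ \subset\
\mathcal R(A)=\bigcup_{k\ge1}\big(S^{-1}A[z^{\pm1}]\big)((q^{1/k})).
\]
For a nonzero element, $\ord$ denotes the lowest exponent of $q$. The coefficient of that power of $q$ is the {\em leading coefficient}.

Call a series $f=\sum a_{m,h}q^mz^h$, with $m\in\frac12\Z$, $h\in\Z$, $a_{m,h}\in A$, {\em entire} if for all real $t$ and $C$ only finitely many nonzero terms have $m+th\le C$. For $t\in\Q$, the substitution $z\mapsto q^tz$ then gives an element $f_t\in\mathcal P(A)$. Products of entire series are entire, and the substitution respects products.

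A {\em denominator} $\Delta$ is a finite product of the entire series $\prod_{m\ge0}(1-q^mz^v)$, $v\ne0$. The leading coefficient of $\Delta_t$ is $\pm z^h$ times the product of those $1-z^v$ for which $m+tv=0$. So $\Delta_t$ is invertible in $\mathcal R(\Z)$.

An element $\Phi=f/\Delta$ of $\mathcal R(A)$ with $f$ entire is called {\em meromorphic}. We put $\Phi_t=f_t/\Delta_t\in\mathcal R(A)$. Cross-multiplication shows that this does not depend on the choice of $f$ and $\Delta$. The operation commutes with homomorphisms of coefficient groups.

\begin{lemma}
Let $\Phi\ne0$ be meromorphic, with $\Phi_t\in\mathcal P(A)$ for all $t\in\Q$. Then $t\mapsto\ord\Phi_t$ extends to a concave piecewise affine function on $\R$. Its left and right derivatives at $t\in\Q$ are the largest and the smallest exponent of $z$ in the leading coefficient of $\Phi_t$.
\end{lemma}

\pf For an entire $f\ne0$ we have $\ord f_t=\min\{m+th: a_{m,h}\ne0\}$. On a bounded interval only finitely many terms can attain the minimum. So this function is continuous and piecewise affine with rational corners, and its one-sided derivatives are as described.

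Now write $f_t=\Delta_t\Phi_t$. The leading coefficient of $\Delta_t$ is a Laurent polynomial whose extreme coefficients are $\pm1$. Therefore the orders add in this product, and so do the largest and the smallest exponents of $z$ in the leading coefficients, even if $A$ has torsion. Thus $\ord\Phi_t=\ord f_t-\ord\Delta_t$ has the stated derivatives. At every corner the left derivative is at least the right one, which is concavity. \eop

\section{\normalsize Rigidity and vanishing}

In Section 2.1 we show that $I$ is meromorphic. In Section 2.2 we state two properties of the series $I_t$, and in Section 2.3 we deduce Theorem 0.1.

We assume from now on that $l\ge1$. If $l=0$, then $F=M$ and $2e$ is the sum of the squares of the weights of $V$ and $W$, so $e\le0$ forces all weights to vanish.

\subsection{\normalsize The fixed point formula}

Let $\sigma$ be the symbol class of $D^X\otimes(K_W\otimes K_X^{-1})^{1/2}$. By (1.1), $I=\Ind_F(\Phi)$, where
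\[
\Phi=\frac{\sigma|_{TY}\cdot\bigotimes_{m\ge1}\Sym_{q^m}(TY)\cdot Q_1(W)\cdot R_i(V)}
{\prod_{m\ge0}\Lambda_{-q^m}(\mathcal N\otimes\C)}\in\mathcal R\big(K_{G_y}(TY)\big). \tag{2.1}
\]
The symmetric powers of $TY$ do not involve $z$. In each of the other infinite products, the $m$-th factor is $1+O(q^{m-1/2})$ and its exponents of $z$ are bounded independently of $m$. So the top and the bottom of (2.1) are entire.

On a component $F_\alpha$ of $F$, write the bottom as $\Delta-D$, where $\Delta$ is the denominator obtained by replacing each weight subbundle of $\mathcal N\otimes\C$ by a trivial bundle of the same rank. The coefficients of $D$ lie in the kernel of the rank, which is a nilpotent ideal of $K(F_\alpha)$. Hence $(\Delta-D)^{-1}=\sum_{b\ge0}D^b/\Delta^{b+1}$ is a finite sum. It follows that $\Phi$ and $I$ are meromorphic, and
\[
I_t=\Ind_F(\Phi_t)\qquad(t\in\Q). \tag{2.2}
\]

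\subsection{\normalsize Two properties of the index}

In both statements we assume $\lambda=eu^2$.

\begin{prop}
For $t\in N\Z$ one has $I_t=q^{-et^2}z^{-2et}I$.
\end{prop}

\begin{prop}
For every $t\in\Q$ one has $I_t\in\mathcal P(K_{G_y}(B))$.
\end{prop}

\subsection{\normalsize Proof of Theorem 0.1}

Let $e<0$ and suppose $I\ne0$. By Proposition 2.2 and Lemma 1.1, $\ord I_t$ is concave in $t$. By Proposition 2.1, $\ord I_{\pm N}=\ord I-eN^2>\ord I$. This is a contradiction.

Let $e=0$. Subtract from $I$ its $z^0$ part, which is an entire series in $q$ alone, and call the difference $I'$. Both propositions hold for $I'$. If $I'\ne0$, the concave function $\ord I'_t$ takes the same value at $-N$, $0$ and $N$, so it is constant on $[-N,N]$. By Lemma 1.1, the only power of $z$ in the leading coefficient of $I'$ is $z^0$. But $I'$ has no such term. Hence $I'=0$. \eop

\section{\normalsize Proof of Proposition 2.1}

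In Section 3.1 we write (0.2) as a product of theta functions on a torus. In Section 3.2 we use flag bundles to express $I_t$ through this product. The hypothesis on $\lambda$ first enters in Section 3.3.

\subsection{\normalsize A product of theta functions}

Twisting the Spin$^c$ structure of $TX$ by $(K_W\otimes K_X^{-1})^{1/2}$ changes its determinant to $K_W$. Our data therefore define an $S^1$-equivariant principal bundle $P\to M$ with group
\[
G=\{(a,b,c)\in{\rm Spin}^c(2l)\times{\rm Spin}(2l')\times U(l''):\ \det a=\det c\}.
\]
Here $\det a$ is the character defining the determinant line bundle, and factors of rank zero are trivial groups. As an extension of ${\rm Spin}(2l')\times U(l'')$ by ${\rm Spin}(2l)$, the group $G$ is connected and $\pi_1(G)$ is torsion free.

Let $T\subset G$ be the maximal torus covering the standard one of $SO(2l)\times SO(2l')\times U(l'')$. Let $\Gamma={\rm Hom}(S^1,T)$, written additively. Over $T$, the representations defining $TX$, $V$, $W$ are sums of complex lines $\ell_j$, indexed by disjoint sets $J_X$, $J_V$, $J_W$. Put $\epsilon_j=-1$ on $J_X$ and $\epsilon_j=1$ otherwise. For $a\in\Gamma\otimes\Q$ put $a_j=\langle\ell_j,a\rangle$.

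As representations of $T$, the spinor module of the first factor is $\delta_W\otimes\Lambda(\bigoplus_{J_X}\ell_j)$, and $S^+(V)\pm S^-(V)=\delta_V\prod_{J_V}(1\pm\ell_j^{-1})$. (Other grading conventions change only the sign of $I$.) Here $\delta_W$ and $\delta_V$ are characters of $T$ with
\[
\delta_W^2=\prod_{j\in J_X\cup J_W}\ell_j^{\epsilon_j},\qquad \delta_V^2=\prod_{j\in J_V}\ell_j .
\]
Consequently
\[
\sum_{j\in J_V}k_j\quad\text{and}\quad\sum_jk_j\quad\text{are even for all }k\in\Gamma. \tag{3.1}
\]
For $a\in\Gamma\otimes\Q$ and $k\in\Gamma$ define
\[
\phi(a)=\frac12\sum_j\epsilon_ja_j^2,\qquad L_k=\prod_j\ell_j^{\epsilon_jk_j},\qquad d(k)=\sum_{j\in J_W}k_j .
\]
By (3.1), the quadratic form $\phi$ has integer coefficients in any basis of $\Gamma$. With $w$ an indeterminate, we have the identity of integer polynomials
\[
\phi(a+kw)=\phi(a)+\langle L_k,a\rangle w+\phi(k)w^2. \tag{3.2}
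\]

Let $\theta(w)=(1-w^{-1})\prod_{m\ge1}(1-q^mw)(1-q^mw^{-1})$. Reindexing the product gives $\theta(qw)=-q^{-1}w^{-1}\theta(w)$, and hence
\[
\theta(q^kw)=(-w)^{-k}q^{-k(k+1)/2}\,\theta(w)\qquad(k\in\Z). \tag{3.3}
\]
Set $(\gamma_j,s_j)=(1,0)$ on $J_X$ and $(y,0)$ on $J_W$. On $J_V$ set
\[
(\gamma_j,s_j)=(-1,0),\ (1,0),\ (1,\tfrac12),\ (-1,\tfrac12)\qquad\text{for } i=1,2,3,4.
\]
Let $\delta=\delta_W\delta_V$ for $i=1,2$ and $\delta=\delta_W$ for $i=3,4$. In all four cases
\[
\delta_W\,Q_1(W)\,R_i(V)=\delta\prod_{j\in J_V\cup J_W}\theta(\gamma_jq^{-s_j}\ell_j),\qquad
\langle\delta,a\rangle=\sum_j\epsilon_j(\tfrac12-s_j)a_j. \tag{3.4}
\]
For $a\in\Gamma\otimes\Q$ we define
\[
\Psi(a)=q^{\langle\delta,a\rangle}\,\delta\ \prod_j\theta(\gamma_jq^{a_j-s_j}\ell_j)^{\epsilon_j}\prod_{j\in J_X,\ a_j\in\Z}(1-\ell_j^{-1}). \tag{3.5}
\]

\begin{lemma}
$\Psi(a)$ is a Laurent series in a root of $q$ with coefficients in $R(G_y\times T)$. For $k\in\Gamma$,
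\[
\Psi(a+k)=y^{-d(k)}\,L_k^{-1}\,q^{\phi(a)-\phi(a+k)}\,\Psi(a). \tag{3.6}
\]
\end{lemma}

\pf For $j\in J_X$, the factors of $\theta(q^{a_j}\ell_j)$ have the form $1-q^b\ell_j^{\pm1}$, and these are invertible Laurent series when $b\ne0$. A factor with $b=0$ occurs only if $a_j\in\Z$, and then exactly once. Up to a unit it cancels against $1-\ell_j^{-1}$. This proves the first claim.

The last product in (3.5) is the same for $a$ and $a+k$. By (3.3) and (3.4), passing from $a$ to $a+k$ therefore multiplies $\Psi$ by
\[
\prod_j\Big((-\gamma_j\ell_j)^{-k_j}\,q^{-(a_j-s_j)k_j-k_j(k_j+1)/2+(1/2-s_j)k_j}\Big)^{\epsilon_j}.
\]
The exponent of $q$ in the bracket is $-a_jk_j-k_j^2/2$. The signs cancel by (3.1). \eop

\subsection{\normalsize Flag bundles over $M(n)$}

Fix $n\ge1$ and $\zeta=\exp(2\pi\sqrt{-1}/n)$. Let $Z$ be a component of $M(n)$ which meets $F$. Every homomorphism $S^1\to G$ is conjugate into $T$. So we can choose $\xi_0\in P$ over a point of $Z\cap F$, and $r\in\Gamma$, such that $g\xi_0=\xi_0r(g)$ for all $g\in S^1$. Put
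\[
P_Z=\{\xi\in P|_Z:\ \zeta\xi=\xi r(\zeta)\},\qquad \rho:\tZ=P_Z/T\to Z.
\]
Elements of order dividing $n$ form finitely many conjugacy classes in $G$, so the class through which $\zeta$ acts on the fibres of $P|_Z$ is constant. Hence $P_Z\to Z$ is an equivariant principal bundle whose group is the centralizer of $r(\zeta)$. This group is connected and has maximal torus $T$. Thus $\tZ$ is connected, and $\rho$ is a flag bundle as in (1.2).

Through the $T$-bundle $P_Z\to\tZ$, characters of $T$ become equivariant line bundles on $\tZ$, for which we keep the same names. In particular each $\Psi(a)$ becomes a series with coefficients in $K_{G_y\times S^1}(\tZ)$. We have $\rho^*TX=\bigoplus_{J_X}\ell_j$, and the tangent bundle along the fibres of $\tZ\to B$ is the complex bundle
\[
E=\mathcal T\oplus\bigoplus_{j\in J_X,\ n|r_j}\ell_j .
\]

Let $\tF$ be the fixed set of $S^1$ in $\tZ$. Over $\tF$, the circle acts on the $T$-bundle $P_Z$ through a locally constant $v\in\Gamma$. As $v(\zeta)=r(\zeta)$,
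\[
v=r+nk\quad\text{with }k\in\Gamma\text{ locally constant on }\tF, \tag{3.7}
\]
and $k=0$ at the base point $\xi_0T$. On $\tF$, write $E=E_0\oplus E_1$ and $\mathcal T=\mathcal T_0\oplus\mathcal T_1$ for the parts of zero and of nonzero weight.

\begin{lemma}
Let $t=p/n$ in lowest terms. Then, summing over the components $Z$ of $M(n)$ which meet $F$,
\[
I_t=\sum_Z\Ind_{\tF}\Big(\frac{\beta(E_0)\,\Psi(tv)}{\Lambda_{-1}(\overline E_1)}\Big). \tag{3.8}
\]
\end{lemma}

\pf Apply (1.2) to $\rho^{-1}(Z\cap F)\to Z\cap F$, and then (1.1) to $\rho^{-1}(Z\cap F)$. The fixed set of the latter is $\tF$, with normal bundle $\mathcal T_1$. Working coefficient by coefficient, we get
\[
\Ind_{Z\cap F}(\Phi_t)=\Ind_{\tF}\Big(\frac{\beta(\mathcal T_0)\,\rho^*\Phi_t}{\Lambda_{-1}(\overline{\mathcal T}_1)}\Big). \tag{3.9}
\]
We compute $\rho^*\Phi$ on $\tF$ from (2.1), using $\rho^*\sigma=\delta_W\beta(\bigoplus_{J_X}\ell_j)$. The lines $\ell_j$, $j\in J_X$, with $v_j=0$ make up $\rho^*TY$. Each of the other tangent lines contributes $1-\ell_j$ to the top of (2.1) and $(1-\ell_j)\theta(\ell_j)$ to the bottom. So by (3.4),
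\[
\rho^*\Phi=\beta(\rho^*TY)\,\delta\prod_{j\in J_V\cup J_W}\theta(\gamma_jq^{-s_j}\ell_j)
\prod_{\substack{j\in J_X\\ v_j=0}}\frac{1-\ell_j^{-1}}{\theta(\ell_j)}
\prod_{\substack{j\in J_X\\ v_j\ne0}}\frac1{\theta(\ell_j)},
\]
where $1-\ell_j^{-1}$ is cancelled formally, as in Lemma 3.1. The substitution $z\mapsto q^tz$ multiplies a character $\chi$ of $T$ by $q^{\langle\chi,tv\rangle}$. Also $tv_j\in\Z$ if and only if $n|r_j$, by (3.7). Comparison with (3.5) gives
\[
\rho^*\Phi_t=\beta(\rho^*TY)\,\Psi(tv)\prod_{j\in J_X,\ n|r_j,\ v_j\ne0}(1-\ell_j^{-1})^{-1}.
\]
Insert this in (3.9), sum over $Z$, and use (2.2). \eop

\subsection{\normalsize Integer shifts}

Let $x\in H^2_{S^1}(\tZ)\otimes\Gamma$ be the equivariant Chern class of the $T$-bundle $P_Z$, so that $c_1(\chi)_{S^1}=\langle\chi,x\rangle$. Then
\[
\rho^*\lambda=\phi(x).
\]
Indeed it suffices to check this over $BT$. There the cohomology is torsion free, and twice either side is $\sum_j\epsilon_jc_1(\ell_j)^2$.

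In $H^*_{S^1}(\tF)=H^*(\tF)[u]$ we have $x=x_0+vu$, where $x_0$ is the ordinary Chern class. By (3.2), $\phi(x)=\phi(x_0)+c_1(L_v)u+\phi(v)u^2$. So $\lambda=eu^2$ gives $\phi(v)=e$ and $c_1(L_v)=0$. The weight of $L_v$ is $2\phi(v)$. Hence
\[
\phi(v)=e,\qquad L_v\simeq z^{2e}\qquad\text{on }\tF. \tag{3.10}
\]

Now take $n=1$ and $t\in N\Z$. Formula (3.6), applied to $a=0$ and the lattice vector $tv$, gives $\Psi(tv)=z^{-2et}q^{-et^2}\Psi(0)$ on $\tF$. Proposition 2.1 follows from (3.8). \eop

\section{\normalsize Proof of Proposition 2.2}

We keep the notation of Section 3. In Section 4.1 we show that the multiplier in (3.6) extends from $\tF$ to $\tZ$. In Section 4.2 we conclude that each term of (3.8) is the index of a family on $\tZ$.

\subsection{\normalsize A second circle action}

\begin{lemma}
Let $k$ be as in (3.7).

i) $d(k)\equiv0\pmod N$ everywhere on $\tF$.

ii) There is an equivariant line bundle $\mathcal L$ on $\tZ$ whose restriction to each component of $\tF$ is isomorphic to $L_k$.
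\end{lemma}

\pf Let a second circle $S'$ act on $P_Z$ by
\[
g^n*\xi=g\,\xi\,r(g)^{-1}\qquad(g\in S^1).
\]
This is well defined because $\zeta\xi r(\zeta)^{-1}=\xi$. It commutes with $S^1$ and with $T$. The circle $S'$ fixes $\tF$ pointwise, and over $\tF$ it acts on $P_Z$ through $k$. Let $\omega$ be the standard generator of $H^2(BS')$. By the Gysin sequence, an equivariant cohomology class which vanishes when the action of $S'$ is forgotten is a multiple of $\omega$.

i) By (0.1), this applies to the class $c_1(\rho^*W)_{S'}$ with coefficients in $\Z/N$. As $\tZ$ is connected, the class equals $c\,\omega$ for a constant $c\in\Z/N$. Restriction to a point of $\tF$ gives $c\equiv d(k)$, and $k=0$ at the base point.

ii) Let $x'$ be the $S^1\times S'$-equivariant Chern class of $P_Z\to\tZ$. Forgetting $S'$ sends $\phi(x')$ to $\phi(x)=eu^2$. Hence
\[
\phi(x')-eu^2=\omega\,b\qquad\text{for some }b\in H^2_{S^1\times S'}(\tZ). \tag{4.1}
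\]
In $H^*_{S^1\times S'}(\tF)=H^*_{S^1}(\tF)[\omega]$ we have $x'=x+k\omega$. By (3.2), the restriction of (4.1) reads
\[
\omega\,c_1(L_k)_{S^1}+\phi(k)\,\omega^2=\omega\,b|_{\tF}.
\]
Since $\omega$ is a polynomial variable, $b|_{\tF}=c_1(L_k)_{S^1}+\phi(k)\omega$. So the image of $b$ in $H^2_{S^1}(\tZ)$ restricts to $c_1(L_k)_{S^1}$. Take for $\mathcal L$ the equivariant line bundle with this Chern class. \eop

\subsection{\normalsize The transfer}

Let $t=p/n$ in lowest terms. By (3.7), $tv=tr+pk$. By (3.10), which applies also at the base point, $\phi(tv)=et^2=\phi(tr)$. So (3.6) and Lemma 4.1 give
\[
\Psi(tv)=y^{-pd(k)}L_k^{-p}\,\Psi(tr)=\big(\mathcal L^{-p}\,\Psi(tr)\big)\big|_{\tF}.
\]
The series $\mathcal L^{-p}\Psi(tr)$ is defined on all of $\tZ$. By (3.8), and by (1.1) applied to $\tZ$,
\[
I_t=\sum_Z\Ind_{\tZ}\big(\beta(E)\,\mathcal L^{-p}\,\Psi(tr)\big).
\]
Every coefficient on the right lies in $K_{G_y}(B)[z^{\pm1}]$. This proves Proposition 2.2, and with it Theorem 0.1. \eop

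\section{\normalsize Proof of Theorem 0.2}

The equation $\lambda=eu^2$ was used only for (3.10) and for Lemma 4.1 ii). The proof of (3.10) needs only that $\lambda-eu^2$ restrict to an element of $H^4(F)\subset H^4_{S^1}(F)$. This is the case $n=\infty$ of both (H) and (H$'$). By (3.7) and (3.10),
\[
L_k^{\,n}\simeq(z^{2e}L_r^{-1})|_{\tF}, \tag{5.1}
\]
which already gives Lemma 4.1 ii) for $n=1$. In Sections 5.1 and 5.2 we treat $n>1$. Section 5.3 contains the counterexamples.

\subsection{\normalsize Proof of a)}

Let $\mu\in H^4(M(n)/S^1)$ pull back to $\lambda-eu^2$. The map $\tZ\to M(n)/S^1$ is invariant under $S^1\times S'$. So $\mu$ defines a class in $H^4_{S^1\times S'}(\tZ)$ whose restriction to $\tF$ lies in $H^4(\tF)$. The proof of Lemma 4.1 ii) now applies with $eu^2+\mu$ in place of $eu^2$. \eop

\subsection{\normalsize Proof of b)}

We prove Proposition 2.2 with coefficients in $K_{G_y}(B)[1/\kappa]$. Section 2.3 then applies to this group.

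Let $t=p/n$ in lowest terms. The denominator $\Delta$ of $I$ found in Section 2.1 involves only the weights of $\mathcal N\otimes\C$. If $n$ divides none of them, then $\Delta_t$ is invertible in $\mathcal P(\Z)$ and we are done. So let $n>1$ divide such a weight.

On $\tZ\times B\Z_n$ we have $x=x_0+ru$, and so $\phi(x)-eu^2=\phi(x_0)+c_1(L_r)u$. By (H), $c_1(L_r)u=0$. The K\"unneth map $H^2(\tZ)\otimes H^2(B\Z_n)\to H^4(\tZ\times B\Z_n)$ is injective, so $c_1(L_r^{-1})=nb_0$ for some $b_0\in H^2(\tZ)$.

Consider the Gysin sequence
\[
\Z u\to H^2_{S^1}(\tZ)\to H^2(\tZ)\to H^1_{S^1}(\tZ).
\]
The last group is torsion free and $nb_0$ lifts to $H^2_{S^1}(\tZ)$, so $b_0$ lifts too. Let $\mathcal L$ be the equivariant line bundle given by the lift of weight zero at the base point. The Chern classes of $\mathcal L^n$ and $z^{2e}L_r^{-1}$ differ by a multiple of $u$, and both vanish at the base point. So these bundles are isomorphic. By (5.1), on each component of $\tF$ the bundle $\tau=\mathcal L\otimes L_k^{-1}$ satisfies $\tau^n\simeq1$. In particular it has weight zero.

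A component of $\tF$ fibres over a component of $F$. The fibre is the flag manifold of the centralizer of $v(S^1)$ in $G$, which is connected and simply connected. The two components thus have the same $H_1$, and hence the same torsion in $H^2$. So every prime factor of the order $m$ of $\tau$ divides $\kappa$.

In the $K$-theory of this component, $(\tau-1)(1+\tau+\cdots+\tau^{m-1})=0$, and the second factor is $m$ plus a nilpotent element. Therefore $\tau=1$, that is $\mathcal L|_{\tF}=L_k$, once $\kappa$ is inverted. This is all that Section 4.2 requires. \eop

\subsection{\normalsize Proof of c)}

Let $B$ be the lens space $S^3/\Z_3$. Let $\eta$ be a line bundle on $B$, with trivial circle action, whose Chern class $c$ generates $H^2(B)=\Z/3$. Then $3c=0$ and $c^2=0$. Let $M=B\times\C P^1$, where $g\in S^1$ acts on $\C P^1$ and on $\mathcal O(1)$ through ${\rm diag}(g^3,g^{-3})\in SU(2)$. The bundle $TX=\mathcal O(2)$ is equivariantly spin. Take $K_X$ trivial, $W=0$ and $i=4$. The coefficient of $q^{1/2}$ in $I$ is then $\Ind(D^X\otimes V\otimes_{\R}\C)$.

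With $h=c_1(\mathcal O(1))_{S^1}$, we have $h^2=9u^2$ and $\frac12p_1(TX)_{S^1}=2h^2$. As $D^X$ is the Dolbeault operator twisted by $\mathcal O(-1)$,
\[
\Ind\big(D^X\otimes\mathcal O(j)\big)=\frac{z^{3j}-z^{-3j}}{z^3-z^{-3}}\qquad(j\in\Z).
\]
On each component of $M(n)$, $1<n\le\infty$, the group $\Z_n$ acts on $\mathcal O(1)$ by $z^3$ or $z^{-3}$. So on $M(n)\times B\Z_n$ we have $h=h_0\pm3u$, with $h_0$ the ordinary Chern class. Since $3c=0$, the class $hc=h_0c$ is pulled back from $M(n)$. Thus (H) holds whenever $\lambda-eu^2$ is an integer multiple of $hc$.

Put $\ell=\mathcal O(1)\otimes\eta$. The real bundles underlying $\ell^{\otimes2}$ and $\ell\oplus\ell$ are equivariantly spin, because $\ell$ is a square root of their determinants.

\medskip
i) For $V=\ell^{\otimes2}$ we get $\lambda=2(h+c)^2-2h^2=hc$. So (H) holds with $e=0$. The coefficient of $q^{1/2}$ in $I$ is
\[
(\eta^2-\eta^{-2})(z^3+z^{-3}).
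\]
As $c_1(\eta^2-\eta^{-2})=4c\ne0$, the family is not rigid.

\medskip
ii) For $V=\ell\oplus\ell$ we get $\lambda=(h+c)^2-2h^2=-9u^2+2hc$. So (H) holds with $e=-9$. The coefficient of $q^{1/2}$ in $I$ is $2(\eta-\eta^{-1})$, whose first Chern class is $4c\ne0$. So $I\ne0$. \eop

{\bf Remark 5.1.} Requiring the action to be effective does not help. Multiply the fibre by $\mathbf HP^2$, with the action of ${\rm diag}(g,1,1)\in Sp(3)$, and add $T\mathbf HP^2$ to $V$. Condition (H) persists. The series $I$ is multiplied by the index series of $\mathbf HP^2$, which is independent of $z$ by Theorem 0.1 and begins with $-q^{1/2}$.

\medskip
{\bf Remark 5.2.} The proof of [{\bf LiuMaZ2}, Lemma 4.3] identifies line bundles on $F$ with restrictions of $n$-th roots chosen on $M(n)$. Such roots are unique only up to a torsion bundle like $\tau$ in Section 5.2, and the examples show that this ambiguity matters. Lemma 4.1 avoids it by dividing by $\omega$ rather than by $n$.

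\end{document}
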